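\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sharp cutoffs and the local-to-global principle for Kronecker sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the unsmoothed $L^p$-discrepancy of the Kronecker sequence $(n\alpha \bmod 1)_{n\ge1}$, for every $\alpha\in\R^d$ and every finite $p>0$, in terms of multiplicative diophantine approximation. In the plane we obtain an exact order in the supremum norm too, for genuine boxes, with a weight on the index $n$ alone. In every dimension $d\ge2$ we construct Kronecker sequences for which this weighted box discrepancy is $O((\log N)^{d-1}(\log\log N)^2)$. Chow and Technau obtained results of this kind after smoothing all $d+1$ cutoffs.
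\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discrepancy and multiplicative approximation}

For $\alpha\in\R^d$, the classical discrepancy of the Kronecker sequence is
\[
D_N(\alpha)=\sup_B\big|\#\{1\le n\le N: n\alpha \bmod 1\in B\}-N\vol(B)\big|,
\]
where $B$ runs through the axis-parallel boxes in the torus. When $d=1$, the size of $\max_{M\le N}D_M(\alpha)$ is that of a sum of partial quotients of $\alpha$. This goes back to work of Ostrowski and Behnke, see \cite{KN}. When $d\ge2$, Beck \cite{Beck} found the growth rate for almost all $\alpha$, which is $(\log N)^d(\log\log N)^{1+o(1)}$. Here and below, $\log x$ means $\max\{1,\log x\}$.

For an individual $\alpha$, the problem is entangled with Littlewood's conjecture. Put
\[
x^+=\max\{1,|x|\},\qquad H(m)=\prod_i m_i^+,
\]
and let $\|\cdot\|$ be the distance to the nearest integer. In its dual form, the conjecture predicts for $d\ge 2$ that $H(m)\|m\cdot\alpha\|$ is never bounded away from zero on $\Z^d\setminus\{0\}$.

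Chow and Technau \cite{CT} asked whether the small values of this product control the discrepancy for all $\alpha$. They proved that they do, provided that the $d$ sides of the box and the range of $n$ are all replaced by smooth weights. Combining this with constructions of Badziahin \cite{Bad} and Fregoli--Kleinbock \cite{FK}, they found Kronecker sequences of smooth discrepancy
\begin{equation}\label{CTbound}
O((\log N)^{d-1}\log\log N).
\end{equation}
They also observed that their principle is false for sharp cutoffs.

We show that a deterministic principle survives for sharp cutoffs, in a different form. The smooth discrepancy responds only to the strongest approximation to $\alpha$, whereas sharp cutoffs add up the effects of many.

\subsection{A local-to-global principle without smoothing}

We order vectors coordinatewise. The \emph{best approximations} to $\alpha$ at time $N\in\N$ are the minimal elements of
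\[
\big\{(m_1^+,\dots,m_d^+,(N\|m\cdot\alpha\|)^+): 0\ne m\in\Z^d\big\}.
\]
They are a version of the relative minima of Voronoi and Minkowski. We denote the set of them by $\cM(\alpha;N)$, and we call
\[
a(\mu)=N/H(\mu)\qquad(\mu\in\cM(\alpha;N))
\]
the \emph{partial quotients}. There are $O_d((\log N)^d)$ of these. For $d=1$ they are comparable to the usual partial quotients, apart from a truncation of the last one. A vector $\alpha$ violates the dual form of Littlewood's conjecture exactly when its partial quotients are bounded uniformly in $N$.

Let $B(\gamma,\rho)$ be the image of $\prod_i[\gamma_i,\gamma_i+\rho_i)$ in the torus. For $0<p<\infty$, define the $L^p$-discrepancy by
\[
\Delta_p(\alpha;N)^p=\frac1N\sum_{M\le N}\int_{[0,1]^{2d}}
\big|\#\{n\le M:n\alpha\in B(\gamma,\rho)\}-M\rho_1\cdots\rho_d\big|^p\rd\gamma\rd\rho .
\]
Our first result needs no diophantine hypothesis.

\begin{thm}\label{Lp}
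For all $\alpha\in\R^d$, $N\in\N$ and $0<p<\infty$,
\[
\Delta_p(\alpha;N)\asymp_{d,p}\Big(\sum_{\mu\in\cM(\alpha;N)}a(\mu)^2\Big)^{1/2}.
\]
\end{thm}

Davenport \cite{Dav} noticed that a counterexample to Littlewood's conjecture would give point sets of optimal $L^2$-discrepancy. Theorem \ref{Lp} identifies what is really needed: we have $\Delta_p(\alpha;N)\ll(\log N)^{d/2}$ if and only if $\sum a(\mu)^2\ll(\log N)^d$. For $d=1$ and $p=2$, much more precise results of this type are due to Borda \cite{Bor}. The reduction of sums over a dual lattice to its relative minima, which underlies the case $p=2$, is due to Bykovskii \cite{Byk1}.

In the supremum norm we have the following.

\begin{thm}\label{sup}
For all $\alpha\in\R^d$ and $N\in\N$,
\[
\Big(\sum_{\mu\in\cM(\alpha;N)}a(\mu)^2\Big)^{1/2}\ll_d\max_{M\le N}D_M(\alpha)\ll_d\sum_{\mu\in\cM(\alpha;N)}a(\mu).
\]
\end{thm}

The upper bound is the analogue of Bykovskii's theorem \cite{Byk2} on Korobov lattices, and we claim no novelty for its shape. The two sides differ by a factor $O((\log N)^{d/2})$. We do not close this gap when $d\ge2$, and we do not settle any case of Littlewood's conjecture.

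\subsection{Sharp boxes with a weight in time}

In the plane, an exact order in the supremum norm emerges as soon as one of the three cutoffs is softened. Fix a compactly supported Lipschitz function $\omega:\R\to\R$ such that $\omega'$ has bounded variation and $\int\omega>0$. An example is the Ces\`aro weight $\max\{0,1-|x|\}$. Weights of this kind have been used in numerical integration since Haselgrove \cite{Has}. Define
\[
D^\omega_N(\alpha)=\sup_{B}\ \sup_{\tau\in\R,\ 0<L\le N}
\Big|\sum_{n\in\Z}\omega\Big(\frac{n-\tau}{L}\Big)\one_B(n\alpha)-L\vol(B)\int\omega\Big|,
\]
where $B$ again runs through all axis-parallel boxes in the torus. For $M\ge1$, put
\[
\sigma(\alpha;M)=\sum_\mu\frac{M}{H(\mu)},
\]
where $\mu$ runs through the minimal elements of
\[
\{(m_1^+,\dots,m_d^+):0\ne m\in\Z^d,\ \|m\cdot\alpha\|\le1/M\}.
\]

\begin{thm}\label{weighted}
For all $\alpha\in\R^d$ and $N\in\N$,
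\[
D^\omega_N(\alpha)\ll_{d,\omega}\sup_{1\le M\le N}\sigma(\alpha;M).
\]
If $d\le2$, then the two sides have the same order of magnitude.
\end{thm}

For almost all $\alpha$ the right-hand side exceeds $(\log N)^d$ infinitely often, by \cite[Lemma 4.3]{Beck}. A lower bound on each $H(m)\|m\cdot\alpha\|$ separately, as in \cite{Bad,FK}, does not prevent a large sum, because many approximations may contribute to it. We construct vectors for which all of the sums are small.

\begin{thm}\label{exist}
For every $d\ge2$ there exists $\alpha\in\R^d$ such that, for every weight $\omega$ as above,
\[
D^\omega_N(\alpha)\ll_{\alpha,\omega}(\log N)^{d-1}(\log\log N)^2\qquad(N\in\N).
\]
\end{thm}

So \eqref{CTbound} holds for genuine boxes, at the price of one factor $\log\log N$. When $d=2$, the classical discrepancy of every sequence is $\gg(\log N)^{1+\eta}$ infinitely often, for some $\eta>0$ \cite{BLV}. Theorem \ref{exist} shows that a Ces\`aro weight is already enough to go below this, with no smoothing in space.

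\subsection{Discrepancy of lattices}

The upper bounds and the sharpness assertion in Theorem \ref{weighted} are statements about lattices. Let $\Lambda\subset\R^k$ be a lattice of covolume $1/V$, with dual lattice $\Gamma$. Throughout, we assume that
\begin{equation}\label{free}
\Gamma\cap(-1,1)^k=\{0\}.
\end{equation}
For a function $f$ on $\R^k$, write
\[
E(f)=\sum_{y\in\Lambda}f(y)-V\int_{\R^k}f.
\]
Let $I\subseteq\{1,\dots,k\}$ be the set of \emph{sharp directions}, and let $J$ be its complement. We define $D_I(\Lambda)$ to be the supremum of $|E(f)|$ over the functions
\begin{equation}\label{test}
f(y)=\prod_{i\in I}\one_{[0,\rho_i)}(y_i-\gamma_i)\prod_{j\in J}\omega\Big(\frac{y_j-\gamma_j}{\rho_j}\Big)
\qquad(\gamma\in\R^k,\ \rho\in(0,1]^k).
\end{equation}
For $x\in[1,\infty)^J$, let $\cM_I(x)$ be the set of minimal elements of
\[
\{(\lambda_i^+)_{i\in I}:0\ne\lambda\in\Gamma,\ |\lambda_j|\le x_j\ (j\in J)\},
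\]
and put
\[
\sigma_I(x)=\sum_{\mu\in\cM_I(x)}\frac{V}{H(\mu)H(x)}.
\]
Since $\Gamma$ is discrete, each element of the displayed set lies above a minimal one. When $J$ is empty we write $\cM$ for $\cM_I(x)$, and $a(\mu)=V/H(\mu)$.

\begin{thm}\label{latsup}
We have $D_I(\Lambda)\ll_{k,\omega}\sup_x\sigma_I(x)$. If $\#I\le2$, then
\[
D_I(\Lambda)\asymp_{k,\omega}\sup_x\sigma_I(x).
\]
\end{thm}

\begin{thm}\label{latLp}
Let $f$ be the indicator function of an axis-parallel box with sides at most $1$, and let $F(\gamma)=E(f(\cdot+\gamma))$. For $2\le p<\infty$,
\[
\|F\|_p\ll_{k,p}\Big(\sum_{\mu\in\cM}a(\mu)^2\Big)^{1/2},
\]
where the norm refers to the Haar probability measure on $\R^k/\Lambda$.
\end{thm}

Dyadic decompositions of the error term for boxes were developed by Skriganov \cite{Skr}. The feature that matters here is that nothing beyond a constant factor is lost.

\subsubsection{Deduction of Theorems \ref{Lp}, \ref{sup} and \ref{weighted}}

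Take $k=d+1$ and
\[
\Lambda=\{(n\alpha+b,\,n/N):n\in\Z,\ b\in\Z^d\}.
\]
Then $V=N$ and
\[
\Gamma=\{(m,\,N(m_0-m\cdot\alpha)):m\in\Z^d,\ m_0\in\Z\},
\]
so \eqref{free} holds. The non-zero points with $m=0$ give vectors lying above the one that comes from $m=(1,0,\dots,0)$. Hence $\cM=\cM(\alpha;N)$.

A half-open box with last side $M/N$ counts $M$ consecutive terms of the Kronecker sequence. Therefore Theorem \ref{latLp} gives the upper bound in Theorem \ref{Lp} for $p\ge2$, and so for all $p$.

For the lower bound, write $e(z)=e^{2\pi iz}$ and note that
\[
\frac1N\sum_{M\le N}\Big|\sum_{n\le M}e(n\theta)\Big|^2\gg\Big(\frac{N}{(N\|\theta\|)^+}\Big)^2,
\qquad
\int_0^1|\widehat{\one}_{[0,\rho)}(l)|^2\rd\rho\gg\frac1{(l^+)^2}\quad(l\in\Z).
\]
In the first estimate, the terms $M\le\max\{1,N/2\}$ suffice if $N\|\theta\|<1$, and otherwise $\sin^2(\pi M\theta)$ has mean at least $1/4$. Parseval's identity in $\gamma$ now gives $\Delta_2^2\gg\sum a(\mu)^2$. This settles $p\ge2$. For $p<2$, H\"older's inequality gives $\Delta_2\le\Delta_p^{\vartheta}\Delta_4^{1-\vartheta}$ with $\vartheta=\vartheta(p)\in(0,1)$, and we know that $\Delta_4\ll\Delta_2$. Theorem \ref{Lp} follows.

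The lower bound in Theorem \ref{sup} follows from Theorem \ref{Lp}, and the upper bound is Theorem \ref{latsup} with $J=\emptyset$.

Finally, take $I=\{1,\dots,d\}$. Then $D_I(\Lambda)=D^\omega_N(\alpha)$. We have $\sigma_I(x)=\sigma(\alpha;N/x)$ for $1\le x\le N$, and $\sigma_I(x)=N/x<1=\sigma(\alpha;1)$ for $x>N$. So Theorem \ref{weighted} is a case of Theorem \ref{latsup}.

\subsection*{Organisation}

In \S\ref{geom} we collect the facts that we need about best approximations. Theorems \ref{latsup} and \ref{latLp} are proved in \S\ref{supproof} and \S\ref{Lpproof}. The construction for Theorem \ref{exist} occupies \S\ref{construction}, and \S\ref{remarks} contains some remarks.

\section{The geometry of numbers and best approximations}\label{geom}

Call $x\in[1,\infty)^k$ \emph{free} if the open box $\prod_i(-x_i,x_i)$ meets $\Gamma$ only in $0$.

\begin{lem}\label{freelem}
Every $\mu\in\cM$ is free. If $x$ is free, then
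\begin{equation}\label{dualcount}
\#\{\lambda\in\Gamma:|\lambda_i|\le z_i\ (1\le i\le k)\}\le3^k\,\frac{H(z)}{H(x)}\qquad(z\ge x)
\end{equation}
and
\begin{equation}\label{primalcount}
\sum_{y\in\Lambda}\prod_{i\le k}(1+x_i|y_i-\gamma_i|)^{-2}\ll_k\frac{V}{H(x)}\qquad(\gamma\in\R^k).
\end{equation}
\end{lem}

\begin{proof}
If $\mu=(1,\dots,1)$, then it is free by \eqref{free}. Otherwise a non-zero $\lambda\in\Gamma$ in the open box would have $\lambda_i^+\le\mu_i$ for all $i$, with strict inequality whenever $\mu_i>1$. This contradicts minimality.

A half-open box with sides $x_i$ contains at most one point of $\Gamma$, which gives \eqref{dualcount}.

Let $\psi\ge0$ be a non-zero Schwartz function whose Fourier transform is supported in $(-1,1)$, and let $K$ be its convolution with $(1+t^2)^{-1}$. Then $K(t)\asymp(1+|t|)^{-2}$, and $\widehat K$ is supported in $(-1,1)$. The function
\[
\gamma\mapsto\sum_{y\in\Lambda}\prod_iK(x_i(y_i-\gamma_i))
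\]
is continuous and $\Lambda$-periodic. As $x$ is free, all of its non-constant Fourier coefficients vanish. It therefore equals $V\widehat K(0)^k/H(x)$, which gives \eqref{primalcount}.
\end{proof}

The next lemma replaces the exponential growth of continued fraction denominators.

\begin{lem}\label{sparse}
Fix $i\in I$, and fix integers $u_l\ge0$ for $l\in I\setminus\{i\}$. There are $O_k(1)$ elements $\mu\in\cM_I(x)$ such that $2^{u_l}\le\mu_l<2^{u_l+1}$ for all $l\in I\setminus\{i\}$.
\end{lem}

\begin{proof}
At most one minimal element has $\mu_l=1$ for all $l\ne i$. Discard it, and represent each of the others by a point $\lambda\in\Gamma$ with $\lambda_i\ge0$. If there are enough of them, then by the pigeonhole principle two representatives $\lambda\ne\lambda'$ satisfy
\[
|\lambda_l-\lambda'_l|<2^{u_l}\quad(l\in I\setminus\{i\}),\qquad|\lambda_j-\lambda'_j|\le x_j\quad(j\in J).
\]
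We may suppose that $\lambda_i\ge\lambda_i'$. If $\lambda$ represents $\mu$, then $(\lambda_l-\lambda'_l)^+\le\mu_l$ for all $l\in I$. The inequality is strict for any $l\ne i$ with $\mu_l>1$, contradicting minimality.
\end{proof}

By Minkowski's first theorem, each permutation of $(V,1,\dots,1)$ lies above an element of $\cM$. Hence $\cM\subset[1,V]^k$, and Lemma \ref{sparse} gives $\#\cM\ll_k(\log V)^{k-1}$, as stated in the introduction.

\section{Proof of Theorem \ref{latsup}}\label{supproof}

In this section, implied constants depend on $k$ and $\omega$. For $u\in\Z_{\ge0}^k$ we write $|u|_1=\sum u_i$.

\subsection{The upper bound: summation by parts along a staircase}

Let $f(y)=\prod f_i(y_i)$ be as in \eqref{test}. Define $w\in\Z_{\ge0}^k$ by
\[
w_i=0\quad(i\in I),\qquad2^{-w_j-1}<\rho_j\le2^{-w_j}\quad(j\in J).
\]
Fix a Schwartz function $\chi$ such that $\widehat\chi$ is supported in $(-1,1)$ and equals $1$ near $0$. Put $\chi_u(t)=2^u\chi(2^ut)$. We define the tails of $f_i$ by
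\[
T_{w_i}f_i=f_i,\qquad T_uf_i=f_i-f_i*\chi_u\quad(u>w_i),
\]
and we write $T_vf(y)=\prod_iT_{v_i}f_i(y_i)$ for $v\ge w$.

\begin{lem}\label{tail}
If $v\ge w$ and $(2^{v_1},\dots,2^{v_k})$ is free, then
\[
E(T_vf)\ll V2^{-|v|_1}\prod_{j\in J}2^{w_j-v_j}.
\]
\end{lem}

\begin{proof}
We claim that, for $u\ge w_i$,
\[
|T_uf_i(t)|\le\int(1+2^u|t-s|)^{-2}\rd\nu(s)
\]
for a positive measure $\nu$ whose mass is $O(1)$ if $i\in I$, and $O(2^{w_i-u})$ if $i\in J$. For $u=w_i$ a point mass at $\gamma_i$ will do.

Let $u>w_i$. Put $h_0=\one_{[0,\infty)}$ and $h_1(t)=\max\{t,0\}$. Since $\int\chi=1$ and $\int t\chi(t)\rd t=0$, both $h_0-h_0*\chi$ and $h_1-h_1*\chi$ decay rapidly. If $i\in I$, then $f_i$ is a difference of two translates of $h_0$, and the claim follows. If $i\in J$, then $f_i=h_1*f_i''$, where $f_i''$ is a measure of total variation $O(2^{w_i})$. The claim then follows from
\[
(h_1-h_1*\chi_u)(t)=2^{-u}(h_1-h_1*\chi)(2^ut).
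\]
Now \eqref{primalcount} bounds the sum of $|T_vf|$ over $\Lambda$, and direct integration bounds $V\int|T_vf|$.
\end{proof}

Let $\cF$ be the set of integer vectors $u\ge w$ for which no non-zero $\lambda\in\Gamma$ satisfies $|\lambda_i|\le2^{u_i+1}$ for all $i$. It is finite, by Minkowski's theorem. If $u\in\cF$ and $w\le u'\le u$, then $u'\in\cF$.

Suppose first that $w\notin\cF$. Then some $\mu\in\cM$ has $\mu_i\le2^{w_i+1}$ for all $i$, and so
\[
f(y)\ll\prod_i(1+\mu_i|y_i-\gamma_i|)^{-2}.
\]
Lemma \ref{freelem} gives $E(f)\ll V/H(\mu)$. This is at most $\sigma_I(x)$ with $x=(\mu_j)_{j\in J}$, because $(\mu_i)_{i\in I}$ lies above an element of $\cM_I(x)$.

Now suppose that $w\in\cF$. The function
\[
\prod_i(T_{u_i}f_i-T_{u_i+1}f_i)(y_i)=\sum_{\epsilon\in\{0,1\}^k}(-1)^{|\epsilon|_1}T_{u+\epsilon}f(y)
\]
is Schwartz, with Fourier transform supported in $\prod_i(-2^{u_i+1},2^{u_i+1})$. For $u\in\cF$, Poisson summation shows that $E$ annihilates it. Summing over $u\in\cF$, we obtain
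\begin{equation}\label{parts}
\sum_{v\ge w}c(v)E(T_vf)=0,\qquad\text{where}\quad c(v)=\sum_{\epsilon\in\{0,1\}^k}(-1)^{|\epsilon|_1}\one_\cF(v-\epsilon).
\end{equation}

We have $c(w)=1$. Let $v\ne w$ satisfy $c(v)\ne0$. Then $v\notin\cF$, since otherwise the alternating sum would cancel. On the other hand some $v-\epsilon$ lies in $\cF$, so $(2^{v_1},\dots,2^{v_k})$ is free. By \eqref{parts} and Lemma \ref{tail},
\[
E(f)\ll\sum_{v\ge w,\ v\notin\cF}V2^{-|v|_1}\prod_{j\in J}2^{w_j-v_j}.
\]
Fix $(v_j)_{j\in J}$ and put $x_j=2^{v_j+1}$. If $v\notin\cF$, then some $\mu\in\cM_I(x)$ has $\mu_i\le2^{v_i+1}$ for all $i\in I$. For each $\mu$, the sum of $V2^{-|v|_1}$ over these $(v_i)_{i\in I}$ is a product of geometric series, and is $O(V/(H(\mu)H(x)))$. Hence
\[
E(f)\ll\sup_x\sigma_I(x)\prod_{j\in J}\ \sum_{v_j\ge w_j}2^{w_j-v_j}\ll\sup_x\sigma_I(x).
\]

\subsection{The lower bound: a Riesz product}

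Let $\#I\le2$, fix $x\in[1,\infty)^J$, and put $W=V/H(x)$. We use a Riesz product, as in Sidon's theorem on lacunary series and Hal\'asz's proof \cite{Hal} of Schmidt's lower bound.

Let
\[
g(t)=\int_0^1\one_{[0,\rho)}(t)\rd\rho=(1-t)\one_{[0,1)}(t).
\]
We have $\widehat g(0)=1/2$ and $\widehat g(\xi)\ll1/\xi^+$. For $\theta=2\pi\xi\ne0$, the imaginary part of $\widehat g(\xi)$ is $(\sin\theta-\theta)/\theta^2$. Hence $|\widehat g(\xi)|\asymp1/\xi^+$ for all $\xi$. Choose $c\in(0,1]$ such that $|\widehat\omega|\ge\widehat\omega(0)/2$ on $[-c,c]$, and set
\[
f(y)=\prod_{i\in I}g(y_i)\prod_{j\in J}\omega(x_jy_j/c),\qquad F(\gamma)=E(f(\cdot+\gamma)).
\]
As $f$ is an average of functions of the form \eqref{test}, we have $|F|\le D_I(\Lambda)$. The function $F$ has mean zero on $\R^k/\Lambda$, and its other Fourier coefficients are $\widehat F(\lambda)=V\widehat f(\lambda)$. Thus
\begin{equation}\label{coef}
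|\widehat F(\lambda)|\ll W\prod_{i\in I}\frac1{\lambda_i^+}\qquad(0\ne\lambda\in\Gamma),
\end{equation}
and the two sides are comparable when $|\lambda_j|\le x_j$ for all $j\in J$.

If $\#I\le1$, then $\cM_I(x)$ has at most one element, and a single Fourier coefficient gives $D_I(\Lambda)\gg\sigma_I(x)$.

Now let $I=\{1,2\}$, say. List $\cM_I(x)$ so that the first coordinates increase. The second coordinates then decrease. Let $b\ge3$ be a large constant. By Lemma \ref{sparse}, each dyadic interval contains $O(1)$ first coordinates and $O(1)$ second coordinates. We split the list into residue classes to a suitable modulus $O_b(1)$, and keep the class that contributes most to $\sigma_I(x)$. This gives $\mu^{(1)},\dots,\mu^{(n)}$ with
\[
\mu_1^{(l+1)}\ge b\mu_1^{(l)},\qquad\mu_2^{(l)}\ge b\mu_2^{(l+1)},\qquad
S:=\sum_{l\le n}\frac{W}{H(\mu^{(l)})}\gg_b\sigma_I(x).
\]
Let $\lambda^{(l)}\in\Gamma$ represent $\mu^{(l)}$, and consider
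\[
P(\gamma)=\prod_{l\le n}\big(1+\cos(2\pi\lambda^{(l)}\cdot\gamma+\theta_l)\big)\ge0.
\]
Here $\theta_l$ is chosen so that the $l$th cosine has inner product $|\widehat F(\lambda^{(l)})|$ with $F$.

On expanding $P$, we meet the frequencies $\lambda=\sum_l\epsilon_l\lambda^{(l)}$ with $\epsilon_l\in\{0,\pm1\}$. Suppose that the first and last non-zero signs have indices $r<s$. Lacunarity gives
\[
|\lambda_1|\ge\mu_1^{(s)}/2,\qquad|\lambda_2|\ge\mu_2^{(r)}/2\ge b^{s-r}\mu_2^{(s)}/2 .
\]
In particular $\lambda\ne0$, so $P$ has mean $1$. For given $r$ and $s$, the moduli of the corresponding coefficients in the expansion add up to $2^{s-r-1}$. By \eqref{coef},
\[
D_I(\Lambda)\ge\int FP=\sum_{l\le n}|\widehat F(\lambda^{(l)})|+O\Big(S\sum_{h\ge1}(2/b)^h\Big).
\]
The first term is $\gg S$, and neither implied constant depends on $b$. Taking $b$ large completes the proof of Theorem \ref{latsup}.

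\section{Proof of Theorem \ref{latLp}}\label{Lpproof}

We have $\widehat F(0)=0$ and $|\widehat F(\lambda)|\le V/H(\lambda)$. For $u\in\Z_{\ge0}^k$, let $F_u$ be the part of the Fourier series of $F$ that comes from
\[
C_u=\{0\ne\lambda\in\Gamma:2^{u_i}\le\lambda_i^+<2^{u_i+1}\ (1\le i\le k)\}.
\]
We need the Littlewood--Paley inequality
\begin{equation}\label{LP}
\|F\|_p^2\ll_{k,p}\sum_u\|F_u\|_p^2\qquad(2\le p<\infty),
\end{equation}
with a constant independent of $\Lambda$.

To see this, we may restrict $u$ to a single class modulo $2$. For $n\ge0$, choose a smooth bump $\phi_n$ which equals $1$ on $\{2^n\le\xi^+<2^{n+1}\}$ and vanishes on the other such sets whose index has the same parity. For $n\ge1$ we take dilates of one function. For any signs $\epsilon_{i,n}$, the function $\prod_i\sum_n\epsilon_{i,n}\phi_n(\xi_i)$ is a multiplier on $L^p(\R^k)$ of norm $O_{k,p}(1)$, by Mikhlin's theorem in each variable. Multiplier norms are invariant under linear changes of variable. By the transference theorem \cite[Chapter VII, Theorem 3.8]{SW}, the restriction of a continuous multiplier to $\Gamma$ is therefore a multiplier on $L^p(\R^k/\Lambda)$ of no larger norm. Thus
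\[
\Big\|\sum_uF_u\Big\|_p\ll_{k,p}\Big\|\sum_u\epsilon_{1,u_1}\cdots\epsilon_{k,u_k}F_u\Big\|_p
\]
for finite sums. We average over the signs, and apply Khintchine's inequality $k$ times together with Minkowski's inequality. Passing to the limit gives \eqref{LP}.

If $C_u\ne\emptyset$, choose $\mu\in\cM$ with $\mu_i<2^{u_i+1}$ for all $i$. By \eqref{dualcount} we have $\#C_u\ll2^{|u|_1}/H(\mu)$, whence
\[
\|F_u\|_\infty\ll a(\mu),\qquad\|F_u\|_2^2\ll a(\mu)^2H(\mu)2^{-|u|_1}.
\]
Interpolating,
\[
\|F_u\|_p^2\ll a(\mu)^2\prod_{i\le k}(\mu_i2^{-u_i})^{2/p}.
\]
For a given $\mu$, the sum of the right-hand side over all admissible $u$ is $O(a(\mu)^2)$. Inserting this into \eqref{LP} proves Theorem \ref{latLp}.

\section{Proof of Theorem \ref{exist}}\label{construction}

Let $d\ge2$ and $k=d+1$, and write $|m|=\max|m_i|$. For $j\in\N$, define
\[
S_j(\alpha)=\sum_{\substack{0\ne m\in\Z^d,\ H(m)\le2^{j+1}\\ \|m\cdot\alpha\|\le2^{-j}}}\frac{2^j}{H(m)}.
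\]
Suppose that $2^j\le M<2^{j+1}$. Each $\mu$ that occurs in $\sigma(\alpha;M)$ has $H(\mu)\le M$. Otherwise, Minkowski's theorem would give $m\ne0$ with $|m_i|<\mu_i$ for all $i$ and $\|m\cdot\alpha\|\le1/M$, contradicting minimality. Hence $\sigma(\alpha;M)\le2S_j(\alpha)$. By Theorem \ref{weighted}, it remains to prove the following.

\begin{prop}\label{slices}
There exists $\alpha\in[0,1]^d$ such that $S_j(\alpha)\ll_\alpha j^{d-1}(\log j)^2$ for all $j\in\N$.
\end{prop}

We use nested cubes, conditioning two generations back in the manner of Peres and Schlag \cite{PS}. Each sum $S_j$ receives contributions from many generations, and each generation contributes to many sums. To keep all of the sums small at once we use a barrier function, an idea taken from Batson, Spielman and Srivastava \cite{BSS}.

Put $A=(k+1)^2$ and $t_0=0$. Let $t_1$ be an integer that is sufficiently large in terms of $d$, and set
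\[
t_{r+1}=t_r+\lceil A\log_2t_r\rceil\le\tfrac43t_r\qquad(r\ge1).
\]
An \emph{$r$-cube} is a closed dyadic subcube of $[0,1]^d$ of side $2^{-t_r}$. For $r\ge1$, we call an $r$-cube \emph{diophantine} if each of its points $\alpha$ satisfies
\begin{equation}\label{dio}
\|m\cdot\alpha\|>\frac1{H(m)t_r^k}\qquad\text{whenever}\quad m\ne0,\quad|m|H(m)t_r^k\le2^{t_r}.
\end{equation}
A \emph{base for stage $r$} is the unit cube if $r\in\{1,2\}$, and is any diophantine $(r-2)$-cube if $r\ge3$. Until the last paragraph of this section, implied constants depend only on $d$.

\subsection{Counting resonances in a cube}

We say that $m\in\Z^d\setminus\{0\}$ has \emph{shape} $R\in\{1,2,4,\dots\}^d$ if $R_i\le m_i^+<2R_i$ for all $i$.

\begin{lem}\label{count}
Let $Q$ be a base for stage $r$. Let $R$ be a shape, and suppose that $\eta>0$ satisfies
\begin{equation}\label{range}
2^{-t_r}\le\frac{\eta}{|R|}\le2^{k-t_{r-1}},\qquad2^{-d}t_r^{-k-1}\le\eta H(R)\le2 .
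\end{equation}
For an $r$-cube $Q'$, let $Y(Q')$ be the number of $m$ of shape $R$ such that $\|m\cdot\alpha\|\le\eta$ for some $\alpha\in Q'$. Then the mean of $Y(Q')$ over the $r$-cubes $Q'\subseteq Q$ is $O(\eta H(R))$.
\end{lem}

\begin{proof}
On an $r$-cube, $m\cdot\alpha$ varies by at most $2d|R|2^{-t_r}\le2d\eta$. If $r\le2$, then the cubes that count a given $m$ lie in the set $\{\|m\cdot\alpha\|\le(2d+1)\eta\}$, which has measure $O(\eta)$. There are $O(H(R))$ vectors $m$, so we are done in this case.

Let $r\ge3$, and put $t=t_{r-2}$ and $\delta=|R|2^{-t}$. By \eqref{range},
\begin{equation}\label{sizes}
\eta\le\delta,\qquad t^{A-k-1}\ll\delta H(R)\ll t^{2A}.
\end{equation}
Therefore $|R|^k\ge|R|H(R)=2^t\delta H(R)\ge2^t$, and $\delta\le\delta H(R)/|R|<1$.

Fix $\beta\in Q$. If the slab $|m\cdot\alpha-m_0|\le\eta$ meets $Q$, then
\begin{equation}\label{near}
|m_i|\le2R_i\quad(1\le i\le d),\qquad|m\cdot\beta-m_0|\le(2d+1)\delta .
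\end{equation}
Each such slab meets a proportion $O(\eta/\delta)$ of the $r$-cubes in $Q$. So it suffices to show that \eqref{near} has $O(\delta H(R))$ integer solutions.

Put $Z=t^k$ and $G=\{i:R_i\ge Z\}$. The set $G$ contains an index $i_0$ with $R_{i_0}=|R|$. Consider the unimodular lattice
\[
\Lambda'=\Big\{\Big((m_i)_{i\in G},\ \sum_{i\in G}m_i\beta_i-m_0\Big):m_i,m_0\in\Z\Big\}.
\]
Define $\theta$ by
\[
\theta\,\frac\delta Z\prod_{i\in G}\frac{R_i}{Z}=\frac1Z .
\]
The factor multiplying $\theta$ lies between $\delta H(R)Z^{-k}$ and $\delta H(R)$. By \eqref{sizes} and the choice of $A$, we have $t^{-k-2A}\ll\theta\le1$. Put $X_{i_0}=\theta|R|/Z$, and $X_i=R_i/Z$ for the other $i\in G$. Since $|R|\ge2^{t/k}$, all of the $X_i$ are at least $1$. Let
\[
\Pi=\prod_{i\in G}[-X_i,X_i]\times[-\delta/Z,\delta/Z].
\]

We claim that $\Pi\cap\Lambda'=\{0\}$. As $\delta<1$, a non-zero point would come from some $m\ne0$ supported on $G$. This $m$ would satisfy $H(m)\le\prod X_i=1/\delta$ and $|m|\le|R|/Z$, and hence
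\[
\|m\cdot\beta\|\le\frac\delta Z\le\frac1{H(m)t^k},\qquad|m|H(m)t^k\le\frac{|R|}\delta=2^t .
\]
This is impossible, because $Q$ is diophantine.

The half-sides of $\Pi$ have product $1/Z$. By Minkowski's second theorem, the last successive minimum of $\Lambda'$ with respect to $\Pi$ is at most $Z$. Thus the box
\[
\prod_{i\in G}[-R_i,R_i]\times[-\delta,\delta]\supseteq Z\Pi
\]
contains a full set of linearly independent points of $\Lambda'$. By Blichfeldt's estimate \cite[Lemma 2.1]{CT}, a symmetric convex body with this property contains at most a constant times its volume in lattice points. We apply this to a bounded dilate of the box. On taking differences, we find that \eqref{near} has $O(\delta\prod_{i\in G}R_i)$ solutions for each choice of $(m_i)_{i\notin G}$. Summing over these choices completes the proof.
\end{proof}

\begin{cor}\label{staydio}
Let $Q$ be a base for stage $r$. Among the $r$-cubes in $Q$, a proportion at most $1/8$ fail to be diophantine while having a diophantine parent. For $r=1$ the condition on the parent is omitted.
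\end{cor}

\begin{proof}
Let $m$, of shape $R$, violate \eqref{dio} somewhere on such a cube. Then
\[
|m|H(m)t_r^k>2^{t_{r-1}}.
\]
This is trivial for $r=1$, and for $r\ge2$ it holds because the parent is diophantine. Hence $\eta=1/(H(R)t_r^k)$ satisfies \eqref{range}. There are $O(t_r^d)$ possible shapes. By Lemma \ref{count}, the proportion in question is $O(t_r^{d-k})=O(1/t_r)$.
\end{proof}

A \emph{pair of stage $r$} is a pair $(j,m)$ with $j>t_1$ and $m\ne0$ such that
\[
2^jj^{-k-1}\le H(m)\le2^{j+1},\qquad2^{t_{r-1}}<2^j|m|\le2^{t_r}.
\]
These conditions force $r\ge2$ and
\begin{equation}\label{window}
t_{r-1}/3\le j\le t_r .
\end{equation}
For an $r$-cube $Q'$ and $j>t_1$, put
\[
X_j(Q')=\frac1{j^{d-2}(\log j)^2}\sum_m\frac{2^j}{H(m)}.
\]
The sum is over those $m$ for which $(j,m)$ is a pair of stage $r$ and $\|m\cdot\alpha\|\le2^{-j}$ for some $\alpha\in Q'$.

\begin{cor}\label{mean}
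There exists $C_0=C_0(d)\ge1$ such that the mean of $X_j$ over the $r$-cubes in any base for stage $r$ is at most $C_0$.
\end{cor}

\begin{proof}
If $(j,m)$ has stage $r$ and $m$ has shape $R$, then $\eta=2^{-j}$ satisfies \eqref{range}. Moreover $2^j/H(m)\le1/(\eta H(R))$. By Lemma \ref{count}, each shape contributes $O(1)$ to the mean of the sum.

By \eqref{window}, we have $t_r-t_{r-1}\ll\log j$. So each of $\log_2|R|$ and $\log_2H(R)$ is confined to an interval of length $O(\log j)$. As $d\ge2$, this leaves $O(j^{d-2}(\log j)^2)$ shapes.
\end{proof}

\subsection{A barrier function}

Split the integers $j>t_1$ into the groups
\[
G_\nu=\{j>t_1:2^\nu\le j<2^{\nu+1}\}.
\]
A group is \emph{active} at stage $r\ge2$ if it contains some $j$ satisfying \eqref{window}. At most three groups are active at each stage, and $G_\nu$ is active at no more than $6\cdot2^\nu$ stages. If the group of $j$ is inactive at stage $r$, then $X_j$ vanishes on all $r$-cubes.

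Put $C=48C_0$ and $K=64C$. We give each cube a \emph{budget} $g_j$ for every $j>t_1$. On $0$-cubes and $1$-cubes, let $g_j=K2^\nu$ for $j\in G_\nu$. If $r\ge2$ and $Q_r$ is an $r$-cube with parent $Q_{r-1}$, let
\[
g_j(Q_r)=\begin{cases}
g_j(Q_{r-1})-X_j(Q_r)+K,&\text{if the group of $j$ is active at stage $r$},\\
g_j(Q_{r-1}),&\text{otherwise}.
\end{cases}
\]

We now say which cubes \emph{survive}. The unit cube and the diophantine $1$-cubes do. For $r\ge2$, let $Q_r\subset Q_{r-1}\subset Q_{r-2}$ be an $r$-cube with its parent and grandparent. Then $Q_r$ survives if $Q_{r-1}$ survives, $Q_r$ is diophantine, and
\begin{equation}\label{survive}
\sum_{j\in G_\nu}\frac{X_j(Q_r)}{g_j(Q_{r-2})^s}\le C\sum_{j\in G_\nu}\frac1{g_j(Q_{r-2})^s}\qquad(s=1,2)
\end{equation}
for every group $G_\nu$ that is active at stage $r$. The next lemma shows, inductively, that the denominators are positive.

\begin{lem}\label{barrier}
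On every surviving cube, all budgets are positive and
\begin{equation}\label{potential}
\sum_{j\in G_\nu}\frac1{g_j}\le\frac1K\qquad\text{for all }\nu.
\end{equation}
Each budget is within a factor $2$ of its value on the parent cube.
\end{lem}

\begin{proof}
This is clear for $r\le1$. Let $Q_r$ survive, where $r\ge2$, and assume the assertions for its ancestors. We need only consider an active group $G_\nu$. Write $g_j=g_j(Q_{r-1})$ and $X_j=X_j(Q_r)$.

By \eqref{potential}, we have $g_j\ge K$. By \eqref{survive} with $s=1$,
\[
X_j\le\frac CK\,g_j(Q_{r-2})\le\frac{2C}K\,g_j\le\frac{g_j}2 .
\]
Hence $g_j/2\le g_j(Q_r)\le2g_j$. It follows that
\[
\frac1{g_j(Q_r)}-\frac1{g_j}=\frac{X_j-K}{g_j\,g_j(Q_r)}\le\frac{2X_j-K/2}{g_j^2}.
\]
By \eqref{survive} with $s=2$,
\[
\sum_{j\in G_\nu}\frac{X_j}{g_j^2}\le16C\sum_{j\in G_\nu}\frac1{g_j^2}.
\]
Since $K=64C$, the sum in \eqref{potential} does not increase from $Q_{r-1}$ to $Q_r$.
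\end{proof}

\begin{proof}[Proof of Proposition \ref{slices}]
Let $\kappa_r$ be the total volume of the surviving $r$-cubes. Then $\kappa_0=1$, and $\kappa_1\ge7/8$ by Corollary \ref{staydio}.

Let $r\ge2$. A surviving $(r-2)$-cube is a base for stage $r$, and it determines the denominators in \eqref{survive}. There are at most six of these inequalities. By Corollary \ref{mean} and Markov's inequality, each of them fails for a proportion at most $1/48$ of the $r$-cubes in that base. Together with Corollary \ref{staydio}, this gives
\[
\kappa_r\ge\kappa_{r-1}-\tfrac14\kappa_{r-2}.
\]
By induction, $\kappa_r\ge\kappa_{r-1}/2>0$ for all $r$. K\H{o}nig's lemma provides a nested sequence $(Q_r)_{r\ge0}$ of surviving cubes. Let $\alpha$ be their common point.

The budgets remain positive along this sequence, by Lemma \ref{barrier}. For $j\in G_\nu$, we deduce that
\begin{equation}\label{total}
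\sum_{r\ge2}X_j(Q_r)\le K2^\nu+6K2^\nu\le7Kj .
\end{equation}

It remains to see that the pairs account for all of $S_j(\alpha)$. Given $m\ne0$, apply \eqref{dio} with the least $r\ge1$ such that $|m|H(m)t_r^k\le2^{t_r}$. For this $r$ we have $t_r\ll_{d,t_1}\log H(m)$, so
\[
\|m\cdot\alpha\|\gg_{d,t_1}\frac1{H(m)(\log H(m))^k}.
\]
If $j$ is large, then every $m$ counted by $S_j(\alpha)$ therefore has $H(m)\ge2^jj^{-k-1}$. Thus $(j,m)$ is a pair of some stage, and \eqref{total} yields
\[
S_j(\alpha)\le j^{d-2}(\log j)^2\sum_{r\ge2}X_j(Q_r)\le7Kj^{d-1}(\log j)^2 .\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{exist}.

\section{Concluding remarks}\label{remarks}

\subsection{Dual Kronecker sequences}

Chow and Technau \cite[\S5.2]{CT} anticipated a local-to-global principle for the array $(n\cdot\alpha\bmod1)_{n\in\Z^d}$. For $N_1,\dots,N_d\ge1$, the lattice of points
\[
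(n_1/N_1,\dots,n_d/N_d,\ n\cdot\alpha+b)\qquad(n\in\Z^d,\ b\in\Z)
\]
has dual
\[
\{(N_1(p_1-q\alpha_1),\dots,N_d(p_d-q\alpha_d),\ q):p\in\Z^d,\ q\in\Z\},
\]
which satisfies \eqref{free}. Theorems \ref{latsup} and \ref{latLp} therefore supply such a principle, in terms of simultaneous approximation.

\subsection{A conjecture on smooth lattice discrepancy}

Conjecture 1.18 of \cite{CT} predicts, for $k\ge3$, that a unimodular lattice has unbounded smooth discrepancy unless the product of the coordinates on its dual is proportional to an integral form. As stated, it is false.

Indeed, let $\Gamma_0$ be a unimodular lattice on whose non-zero points $|\lambda_1\cdots\lambda_k|\ge c>0$, for instance one coming from a totally real field. For $s\in[0,1]$, let $\Gamma_s$ be its image under $\lambda_1\mapsto\lambda_1+s\lambda_k$. If $|\lambda_k|\le1$, then $|\lambda_1|\le2(\lambda_1+s\lambda_k)^+$. So $H(\lambda_1,\dots,\lambda_{k-1})|\lambda_k|\ge\min\{1,c/2\}$ on $\Gamma_s\setminus\{0\}$. By \cite[Theorem 1.13]{CT}, the dual of $\Gamma_s$ has bounded smooth discrepancy. The forms attached to different $s$ are not proportional to each other, so only countably many of them are proportional to integral forms. This example has no bearing on Littlewood's conjecture.

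\subsection{Three sharp directions}

With two sharp directions the best approximations form a chain, and their phases can be aligned all at once. With three, there may be about $(\log N)^2$ of them, and the argument of \S\ref{supproof} aligns only $O(\log N)$. We do not know whether the sizes and positions of the partial quotients determine $\max_{M\le N}D_M(\alpha)$ up to a constant factor when $d\ge2$. Nor do we know whether the exponent $2$ in Theorem \ref{exist} can be lowered to $1$.

\end{document}
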